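\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\mF}{\underline{\mathbb{F}}_2}
\newcommand{\Mb}{\overline{M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\Aut}{Aut}

\title{Parametrized $\mF$-Cohomology of $B_{C_2}O(n)$}
\author{Claude}
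\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $RO(\Pi B)$-graded cohomology ring, with coefficients in $\mF$, of the classifying spaces $B_{C_2}O(n)$, $B_{C_2}U(n)$ and $B_{C_2}Sp(n)$ for every $n$. The answer is expressed through symmetric polynomials with prescribed degree and prescribed orders of vanishing at the vertices of a cube. It extends the computation for $B_{C_2}O(1)$ by Beaudry, Lewis, May, Pauli and Tatum.

Along the way we prove that the parametrized cohomology of $B_{C_2}K$ is free over the cohomology of a point for every compact Lie group $K$. We give a finite presentation for $O(2)$. We also show, using the moduli space of stable rational curves, that for $n\geq 1027$ the ring is not finitely generated.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper determines the characteristic classes of real $C_2$-vector bundles of every rank in parametrized cohomology with $\mF$-coefficients. That theory is due to Costenoble and Waner \cite{CW}. It enlarges the grading of Bredon cohomology to the group $RO(\Pi B)$ of representations of the fundamental groupoid of the base, so that every bundle has a Thom class and an Euler class. Beaudry, Lewis, May, Pauli and Tatum \cite{BLMPT} recently computed the universal ring for line bundles, where $B=B_{C_2}O(1)$. They showed that it is free over the cohomology of a point,
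\[\M_2=A\oplus J,\qquad A=\F_2[u,a],\qquad J=\F_2\{\theta/(u^ia^j):i,j\geq0\},\]
and presented it by six generators and four relations.

We treat $B=B_{C_2}O(n)$ for all $n\geq1$. Its fixed set has components $F_0,\dots,F_n$, where the fibers of the universal bundle over $F_k$ contain $k$ copies of the sign representation. A degree $\alpha\in RO(\Pi B)$ has an underlying dimension $p$, and a fixed dimension $m_k$ over each $F_k$.

\begin{thm*}[cf.\ Corollary \ref{cor:grading}]
For $B=B_{C_2}O(n)$,
\[RO(\Pi B)\cong\{(p;m_0,\dots,m_n)\in\Z^{n+2}: m_k\equiv m_{k+2}\bmod 2\}\times(\Z/2)^{2n}.\]
\end{thm*}

Let $\Lambda=\F_2[w_1,\dots,w_n]$ be the ring of symmetric polynomials in $x_1,\dots,x_n$, with $w_i$ the $i$th elementary symmetric polynomial. Let $\Lambda_{\leq p}$ consist of those of degree at most $p$ in the $x_i$. Let $I^m\subset\Lambda$ be the ideal of those which, for every $k$, vanish to order at least $m_k$ at
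\[v_k=(\underbrace{1,\dots,1}_{k},0,\dots,0).\]
We write $m-1$ for $(m_k-1)_k$. Finally, put
\[\{f,g\}=\sum_{i\neq j}x_ix_j\frac{\partial f}{\partial x_i}\frac{\partial g}{\partial x_j},\qquad
\beta(f,g)=\sum_{i>j}\frac{\partial f}{\partial w_i}\frac{\partial g}{\partial w_j}\{w_i,w_j\}.\]
The following is the main result.

\begin{thm*}[cf.\ Theorem \ref{thm:main}]
The parametrized cohomology of $B=B_{C_2}O(n)$ is a free $\M_2$-module. There are isomorphisms
\[H^\alpha_B(B,\mF)\cong(\Lambda_{\leq p}\cap I^m)\ \oplus\ \Lambda/(\Lambda_{\leq p-1}+I^{m-1}),\qquad \alpha\in RO(\Pi B),\]
under which the cup product is
\[(f,\xi)(g,\xi')=\bigl(fg,\ f\xi'+g\xi+\beta(f,g)\bigr).\]
The same holds for $U(n)$ and $Sp(n)$, with each $w_i$ replaced by $w_i^2$ and $w_i^4$ respectively, and with $\beta=0$.
\end{thm*}

The case $O(1)$ is the main theorem of \cite{BLMPT}; see Example \ref{ex:one}. We deduce a finite presentation for $O(2)$ (Theorem \ref{thm:two}). We also obtain explicit bases for the $RO(C_2)$-graded cohomology of the Thom spectra of all multiples of the universal bundle (Theorem \ref{thm:thom}). The additive part of the theorem needs no hypothesis on the structure group.

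\begin{thm*}[cf.\ Theorem \ref{thm:free}]
For every compact Lie group $K$, the parametrized cohomology of $B_{C_2}K$ is free over $\M_2$. Its quotient by the square-zero ideal generated by $J$ is a multigraded Rees algebra of $H^*(BK,\F_2)$.
\end{thm*}

One would hope for a finite presentation in every rank, as in rank one. This is impossible, even in the degrees $KO(\Pi B)$ that come from virtual bundles.

\begin{thm*}[cf.\ Theorem \ref{thm:nfg}]
Let $n\geq1027$, and let $K$ be $O(n)$, $U(n)$ or $Sp(n)$. Neither the $RO(\Pi B)$-graded nor the $KO(\Pi B)$-graded cohomology of $B=B_{C_2}K$ is a finitely generated $\M_2$-algebra.
\end{thm*}

We do not decide finite generation for $3\leq n\leq1026$. For structure groups other than the three families above, we determine the ring only up to a square-zero extension.

\medskip

Several earlier computations are close to ours. Dugger \cite{Du} identified the $RO(C_2)$-graded cohomology of $B_{C_2}O(n)$ with a ring of $\Sigma_n$-invariants. Freeness in those degrees is an instance of the theorem of Kronholm and Hogle--May \cite{Kr,HM}. In the extended grading, and with Burnside coefficients, Costenoble \cite{Co} treated $U(1)$, and Costenoble and Hudson treated $U(2)$ and $U(1)^2$ \cite{CH1,CH2}. The introduction of \cite{CH1} asks for the cohomology of $B_{C_2}U(n)$ for all $n$, and our theorem answers this for $\mF$-coefficients. Like \cite{Co,CH1}, we start from isotropy separation; in even degrees, \cite[\S2]{CH1} describes the cohomology as a pullback of the Borel and fixed-point theories. Our main external inputs are Lannes's computation of $TH^*(BK)$ and a theorem of Castravet, Laface, Tevelev and Ugaglia on $\Mb_{0,10}$.

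\subsection{Organization of the paper}
Part \ref{part:one} contains the general results. Section \ref{sec:grading} computes the grading, Section \ref{sec:borel} compares parametrized and Borel cohomology, and Section \ref{sec:lie} proves freeness. Part \ref{part:two} concerns the classical groups. Section \ref{sec:ring} computes the product, Section \ref{sec:bases} gives bases and presentations, and Section \ref{sec:nfg} disproves finite generation.

\subsection{Conventions}
Throughout, $G=C_2$. We abbreviate $H^\alpha_B(X,Y;\mF)$ to $H^\alpha(X,Y)$. Singular cohomology has $\F_2$-coefficients, and $H^{<r}$ means $\bigoplus_{i<r}H^i$. Borel cohomology is $H^*_G(X)=H^*(X_{hG})$, and $H^*(BG)=\F_2[t]$. The representation $\R^{p,q}$ has dimension $p$ and fixed dimension $p-q$, so that $|u|=(0,1)$, $|a|=(1,1)$ and $|\theta|=(0,-2)$. From \cite{CW} we use that $H^{\alpha+\star}$ is an $RO(G)$-graded cohomology theory on pairs over $B$, with cup products, base change and Thom isomorphisms. These properties are reviewed in \cite[\S\S3--4]{BLMPT}.

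\part{General results on parametrized cohomology}\label{part:one}

\section{The grading group}\label{sec:grading}

In this section and the next, $B$ is a path connected $G$-CW complex whose fixed set is nonempty and has finitely many components $F_c$.

\subsection{Representations of $\Pi B$}
A degree $\alpha$ has an underlying dimension $p$ and fixed dimensions $m=(m_c)$. We call $(p;m)$ its \emph{type}. Let $\tau_c\in\pi_1(B_{hG})$ be the class of the nontrivial loop in $BG\times\pt\subset BG\times F_c$. The next computation follows the one in \cite[\S8.2]{BLMPT}.

\begin{prop}\label{prop:grading}
The group $RO(\Pi B)$ is isomorphic to
\[\{(p,m,\omega):\omega\in H^1(B_{hG}),\ \omega(\tau_c)\equiv p-m_c\bmod 2\text{ for all }c\}\times\prod_cH^1(F_c).\]
\end{prop}

\begin{proof}
A skeleton of $\Pi B$ has one free orbit $b$, with $\Aut(b)=\pi_1(B_{hG})$, and one fixed point $b_c$ for each $c$, with $\Aut(b_c)=\pi_1(F_c)$. Choose morphisms $\rho_c\colon b\to b_c$. The group $\Aut(b)$ acts transitively on the morphisms $b\to b_c$, and the stabilizer of $\rho_c$ is generated by $\tau_c$. For $h\in\pi_1(F_c)$ we have $h\rho_c=\rho_c\bar h$, where $\bar h$ is the image of $h$ in $\pi_1(B_{hG})$.

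Morphisms of virtual bundles over orbits are classified by determinants. Thus a representation consists of a type $(p;m)$, a character $\omega$ of $\Aut(b)$, a sign for each $\rho_c$, and two characters $\epsilon_c,\epsilon'_c$ of each $\Aut(b_c)$. The last two are the determinants on the sign part and on the trivial part. The relations above say exactly that
\[\omega|_{BG\times F_c}=(p-m_c)t+\epsilon_c+\epsilon'_c.\]
A natural isomorphism can make all the signs equal to $1$, and cannot change the other data. Eliminating $\epsilon'_c$ gives the result.
\end{proof}

\subsection{Units}
We need the triviality classes of \cite[\S5.4]{BLMPT} in the following form.

\begin{lem}\label{lem:units}
Let $X$ be a $G$-CW complex over $B$, and suppose that $\alpha$ takes the value zero on every orbit of $X$. There is a unique $\nu_\alpha\in H^\alpha(X)$ that restricts to $1$ on every orbit. These classes are natural and satisfy $\nu_\alpha\nu_{\alpha'}=\nu_{\alpha+\alpha'}$. In particular they are units.
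\end{lem}

\begin{proof}
On each orbit of $X$, the theory $H^{\alpha+*}$ is $\F_2$ in degree zero, and all structure maps between these groups are isomorphisms. Its cellular cochain complex on $X$ is therefore that of $X/G$. So $H^\alpha(X)\cong H^0(X/G)$, and $\nu_\alpha$ is the class corresponding to $1$. The other claims follow from uniqueness.
\end{proof}

These units identify $H^\alpha(X\times EG)$ with $H^p_G(X)$. Restriction to $X\times EG$ therefore gives natural, multiplicative maps
\[b\colon H^\alpha(X,Y)\to H^p_G(X,Y),\qquad b(u)=1,\quad b(a)=t.\]
In the same way they identify $H^\alpha$ with $H^{p,p-m_c}$ on spaces over $F_c$. All these identifications are compatible, by uniqueness.

\section{Comparison with Borel cohomology}\label{sec:borel}

\subsection{An exact sequence}
Let $(X,Y)$ be a $G$-CW pair over $B$. For a component $F$ of $X^G$, let $m_F$ be the fixed dimension of $\alpha$ over $F$. Define
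\[\phi_F\colon H^*_G(X,Y)\to H^*(F,F\cap Y)\]
by restricting to $BG\times F$ and setting $t=1$. We write $\phi$ for the product of these maps, followed by truncation where appropriate.

\begin{prop}\label{prop:les}
There is a natural exact sequence
\begin{multline*}
H^{p-1}_G(X,Y)\xrightarrow{\phi}\prod_FH^{<m_F-1}(F,F\cap Y)\xrightarrow{\iota}H^\alpha(X,Y)\\
\xrightarrow{b}H^p_G(X,Y)\xrightarrow{\phi}\prod_FH^{<m_F}(F,F\cap Y).
\end{multline*}
For $x\in H^{\alpha'}(X)$ we have $x\cdot\iota(\xi)=\iota(\phi(bx)\xi)$.
\end{prop}

\begin{proof}
Let $C$ be the cone on $EG$, and let $\Phi^\alpha(X,Y)$ be the cohomology of $(X,Y)\times(C,EG)$. This is the third term in the long exact sequence containing $b$. It vanishes on free cells, so it depends only on $(X^G,Y^G)$. Multiplication by $a$ on $\Phi$ is invertible, because its cofiber is computed on a free space.

Consider first a point. For $q\geq0$, the map $b\colon H^{*,q}(\pt)\to\F_2[t]$ is injective, with image spanned by $1,t,\dots,t^q$. Together with $a$-periodicity, this shows for all $p$ and $q$ that $\Phi^{p+1,q}(\pt)$ is $\F_2$ if $p>q$ and zero otherwise. It also shows that $u$ acts surjectively, and that the connecting map is surjective when $p\geq0$. The ideal $J$ acts by zero, since it is $a$-power torsion.

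For a component $F$, Lemma \ref{lem:units} and the K\"unneth theorem for trivial actions now give
\[\Phi^{\alpha+1}(F,F\cap Y)\cong\bigoplus_iH^i(F,F\cap Y)\otimes\Phi^{p+1-i,p-m_F}(\pt)=H^{<m_F}(F,F\cap Y).\]
By naturality for $X^G\subset X$, the connecting map is $\phi$. The ring $H^*(F)\otimes\M_2$ acts on these groups through $a\mapsto1$, $u\mapsto1$, $J\mapsto0$. This gives the last claim.
\end{proof}

\subsection{Cochain representatives}
The sequence determines every product in which one factor lies in the image of $\iota$. For the remaining products we use cochains. Replace $B$ by its singular complex, and use normalized cochains with the Alexander--Whitney product.

A cochain on $BG\times F$ has \emph{filtration at least $r$} if it vanishes on $BG\times F^{(r-1)}$. This filtration is multiplicative: if a simplex of $F$ factors through a $j$-simplex, then its front and back faces factor through simplices whose dimensions add up to $j$. Put $Y_m=\coprod_cF_c^{(m_c-1)}$. A cochain on $B_{hG}$ has \emph{filtration at least $m$} if it vanishes on $BG\times Y_m$.

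Call $Y\subset X^G$ \emph{admissible} for $\alpha$ if $H^{<m_F}(F,F\cap Y)=0$ for all $F$. In that case $b\colon H^\alpha(X,Y)\to H^p_G(X,Y)$ is an isomorphism, by Proposition \ref{prop:les}. A $p$-cocycle $z$ vanishing on $BG\times Y$ thus defines a class $[z]_\alpha\in H^\alpha(X)$. This class is unchanged if $Y$ is replaced by a smaller admissible subcomplex. In particular, $[z]_\alpha\in H^\alpha(B)$ is defined whenever $z$ has filtration at least $m$.

\begin{lem}\label{lem:cochains}
Let $\alpha,\alpha'$ have types $(p;m)$ and $(p';m')$. Let $z,z'$ be cocycles on $B_{hG}$ of degrees $p,p'$ and of filtrations at least $m,m'$.
\begin{enumerate}
\item[(a)] We have $[z]_\alpha[z']_{\alpha'}=[zz']_{\alpha+\alpha'}$.
\item[(b)] Suppose $z=dy$. Suppose also that $y|_{BG\times F_c}$ is congruent to a cocycle $\omega_c$ modulo filtration $m_c-1$, for every $c$. Then $[z]_\alpha=\iota\bigl(([\omega_c]|_{t=1})_c\bigr)$.
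\end{enumerate}
\end{lem}

\begin{proof}
(a) Work on $B\times B$, in degree $\mathrm{pr}_1^*\alpha+\mathrm{pr}_2^*\alpha'$. In each $F_c\times F_{c'}$, take the $(m_c+m'_{c'}-1)$-skeleton of the product cell structure, and the skeleton of the same dimension in the simplicial structure. Let $Y'\subset Y''$ be the respective unions. Both are admissible, and $Y'\subset Y_m\times B\cup B\times Y_{m'}$.

The relative cross product of our two classes therefore restricts to a class on $(B\times B,Y')$. Its Borel image is represented by $\mathrm{pr}_1^*z\cdot\mathrm{pr}_2^*z'$. This cocycle also vanishes on $BG\times Y''$, so we may compute its class using $Y''$. The diagonal carries $Y_{m+m'}$ into $Y''$, and pulling back proves (a).

(b) Let $\hat\omega$ be a cochain on $B_{hG}$ extending the $\omega_c$, and write $y=\hat\omega+y'$. Then $y'$ vanishes on $BG\times Y_{m-1}$. By Proposition \ref{prop:les}, $b$ is injective on $H^\alpha(B,Y_{m-1})$, so $[dy']_\alpha=0$. We may compute $[d\hat\omega]_\alpha$ using $Y=B^G$. It is the image of $[\omega]$ under
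\[H^{p-1}_G(B^G)\to H^p_G(B,B^G)\cong H^\alpha(B,B^G)\to H^\alpha(B).\]
The class asserted in (b) is the image of $[\omega]$ under
\[H^{p-1}_G(B^G)\to\Phi^\alpha(B^G)\cong\Phi^\alpha(B)\to H^\alpha(B).\]
Both composites are the Mayer--Vietoris boundary of the homotopy pushout $B\simeq B^G\cup_{B^G\times EG}(B\times EG)$.
\end{proof}

\section{Compact Lie structure groups}\label{sec:lie}

Let $K$ be a compact Lie group, and let $B=B_GK$. Then $B_{hG}\simeq BG\times BK$. The fixed components are $F_c\simeq BZ_K(c)$, where $c$ runs over the conjugacy classes of elements with $c^2=1$ \cite{LM}. The map $BG\times F_c\to BK$ is induced by the homomorphism $G\times Z_K(c)\to K$ that sends the generator of $G$ to $c$.

Put $\Lambda=H^*(BK)$. Setting $t=1$ identifies $H^p_G(B)$ with $\Lambda_{\leq p}=\bigoplus_{i\leq p}H^i(BK)$. The maps $\phi_{F_c}$ become ring homomorphisms $\phi_c\colon\Lambda\to H^*(F_c)$, and $\phi_1$ is the identity. Define
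\[I^m=\{f\in\Lambda:\phi_c(f)\in H^{\geq m_c}(F_c)\text{ for all }c\}.\]

\subsection{Interpolation}
Lannes's functor $T$ is left adjoint to $H^*(BG)\otimes-$ on unstable modules over the Steenrod algebra. We use his theorem that, for every compact Lie group $K$, the map
\[TH^*(BK)\to\prod_cH^*(F_c)\]
adjoint to the restrictions above is an isomorphism; see \cite{La,He}. The following argument is in the spirit of \cite{DW}.

\begin{lem}\label{lem:dense}
For every $m$, the map $\phi\colon\Lambda/I^m\to\prod_cH^{<m_c}(F_c)$ is an isomorphism.
\end{lem}

\begin{proof}
Injectivity is the definition of $I^m$. For surjectivity we may assume that all $m_c$ equal some $r>0$. Let $M=\prod_cH^*(F_c)/H^{\geq r}(F_c)$, and let $N\subset M[t]$ be the image of $H^*_G(B)$. Let $M'$ be spanned by the homogeneous $\mu\in M$ such that $\mu t^j\in N$ for all large $j$. Taking $j$ to be a large power of $2$ shows that $M'$ is closed under Steenrod operations.

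Choose $s$ with $2^s>r$. Let $P_i$ be the Milnor basis element $Sq(0,\dots,0,i)$, with $i$ in position $s$. For $i>0$ it vanishes on $M$ for degree reasons. The Cartan formula then gives
\[P_i\Bigl(\sum_j\mu_jt^j\Bigr)=\sum_j\binom ji\mu_jt^{j+i(2^s-1)}.\]
If $\sum_j\mu_jt^j\in N$ is homogeneous, descending induction on $i$ shows that every $\mu_i$ lies in $M'$. Thus $H^*(BK)\to H^*(BG)\otimes M/M'$ is zero. Its adjoint is surjective by Lannes's theorem, so $M'=M$. Setting $t=1$ finishes the proof.
\end{proof}

\subsection{Freeness}
Define the $RO(\Pi B)$-graded ring
\[R=\bigoplus_\alpha R^\alpha,\qquad R^\alpha=\Lambda_{\leq p}\cap I^m.\]
It is an $A$-algebra, where $u$ and $a$ are the element $1\in\Lambda$ placed in the appropriate degrees.

\begin{thm}\label{thm:free}
For every compact Lie group $K$ there are short exact sequences
\[0\to\Lambda/(\Lambda_{\leq p-1}+I^{m-1})\xrightarrow{\iota}H^\alpha(B)\xrightarrow{b}R^\alpha\to0,\]
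and $x\cdot\iota(\xi)=\iota(b(x)\xi)$. The ring $H=H^{RO(\Pi B)}(B)$ is free over $\M_2$. The image of $\iota$ is $JH$, and $H/JH\cong R$.

More precisely, fix $\alpha$ of type $(0;m)$. There is a basis $\{f_i\}$ of $\Lambda$, with integers $p_i$ and $r_i$, such that
\begin{equation}\label{eq:adapted}
\Lambda_{\leq p}=\mathrm{span}\{f_i:p_i\leq p\},\qquad I^{m+r}=\mathrm{span}\{f_i:r_i\geq r\}
\end{equation}
for all $p$ and $r$. For any such basis, any lifts of the $f_i$ to the degrees $\alpha+(p_i,p_i-r_i)$ form an $\M_2$-basis of $H^{\alpha+\star}(B)$.
\end{thm}

\begin{proof}
The exact sequences and the product formula follow from Proposition \ref{prop:les} and Lemma \ref{lem:dense}. For the trivial group, the outer terms are $J$ and $A$.

Each $\Lambda_{\leq p}$ is finite dimensional. The ideals $I^{m+r}$ equal $\Lambda$ for $r\ll0$, and they have zero intersection because $\phi_1$ is the identity. For each $(p,r)$, choose a basis of a complement of
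\[(\Lambda_{\leq p-1}\cap I^{m+r})+(\Lambda_{\leq p}\cap I^{m+r+1})\quad\text{in}\quad\Lambda_{\leq p}\cap I^{m+r}.\]
As for any two flags in a finite-dimensional space, the union of these bases satisfies \eqref{eq:adapted}.

Multiplication by lifts of the $f_i$ maps a direct sum of shifted copies of $0\to J\to\M_2\to A\to0$ to the sequence for $H^{\alpha+\star}(B)$. Consider a degree of type $(p;m+r)$. On the right, the summands that contribute are those with $p_i\leq p$ and $r_i\geq r$. These $f_i$ form a basis of $\Lambda_{\leq p}\cap I^{m+r}$. On the left, the summands that contribute are those with $p_i\geq p$ and $r_i\leq r-2$. These $f_i$ form a basis of $\Lambda/(\Lambda_{\leq p-1}+I^{m+r-1})$. So the map is an isomorphism on both ends, and hence in the middle.

Every coset of $RO(G)$ contains a degree with $p=0$, so all the claims follow.
\end{proof}

\part{Computations for the classical groups}\label{part:two}

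\section{The cohomology ring}\label{sec:ring}

From now on $K$ is $O(n)$, $U(n)$ or $Sp(n)$, and $\kappa$ is $1$, $2$ or $4$ respectively. The universal bundle is $\gamma$.

\subsection{The grading and the statement}
The fixed components are $F_0,\dots,F_n$, corresponding to the diagonal matrices with $k$ entries equal to $-1$. For example, $F_k\simeq BO(k)\times BO(n-k)$ when $K=O(n)$.

\begin{cor}\label{cor:grading}
For $O(n)$, the group $RO(\Pi B)$ is the product of $(\Z/2)^{2n}$ and the lattice of types with $m_k\equiv m_{k+2}\bmod2$ for $0\leq k\leq n-2$. For $U(n)$ and $Sp(n)$, it is the lattice of types in which all $m_k$ have the same parity.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:grading}. For $O(n)$, the group $H^1(B_{hG})$ has basis $t,w_1$, with $t(\tau_k)=1$ and $w_1(\tau_k)=k$. Hence $\omega$ is determined by the type. The group $H^1(F_k)$ has rank one for $k=0,n$, and rank two otherwise. In the other two cases $H^1(B_{hG})=\F_2\{t\}$ and $H^1(F_k)=0$.
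\end{proof}

Restriction to the diagonal subgroup $O(1)^n$ embeds $\Lambda$ and each $H^*(F_k)$ in $\F_2[x_1,\dots,x_n]$. We have $\Lambda=\F_2[z_1,\dots,z_n]$ with $z_i=w_i^\kappa$, and $\phi_k(f)=f(x+v_k)$. So $I^m$ is the ideal described in the introduction. Put
\[\beta(f,g)=\sum_{i>j}\frac{\partial f}{\partial z_i}\frac{\partial g}{\partial z_j}\{z_i,z_j\}\in\Lambda.\]
This vanishes if $\kappa>1$ or $n=1$.

\begin{thm}\label{thm:main}
The ring $H^{RO(\Pi B)}(B)$ is free over $\M_2$. There are isomorphisms
\[H^\alpha(B)\cong(\Lambda_{\leq p}\cap I^m)\oplus\Lambda/(\Lambda_{\leq p-1}+I^{m-1})\]
under which $(f,\xi)(g,\xi')=(fg,\,f\xi'+g\xi+\beta(f,g))$. The classes $u^ia^j$ and $\theta/(u^ia^j)$ correspond to $(1,0)$ and $(0,1)$ in their respective degrees. When $\beta=0$, the ring is $\M_2\otimes_AR$.
\end{thm}

By Theorem \ref{thm:free}, it suffices to construct additive sections $\ell\colon R^\alpha\to H^\alpha(B)$ of $b$ such that
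\begin{equation}\label{eq:goal}
\ell(f)\ell(g)=\ell(fg)+\iota\beta(f,g).
\end{equation}
The statement about $\M_2$ then follows from naturality for $B\to\pt$, and from the vanishing of the second summand in the degrees of the $u^ia^j$. The rest of this section constructs $\ell$.

\subsection{Cup-one products}
We now restore the variable $t$, and identify $\Lambda_{\leq p}$ with the degree $p$ part of $S=H^*_G(B)$. Write $x_0=y_0=z_0=t$, and consider the following subrings of $Q=\F_2[x_0,\dots,x_n]$:
\[S=\F_2[z_0,\dots,z_n],\qquad T_k=H^*(BG\times F_k)=\F_2[y_0,\dots,y_n].\]
Here $y_1,\dots,y_n$ are the $\kappa$th powers of the elementary symmetric polynomials in $x_1,\dots,x_k$ and in $x_{k+1},\dots,x_n$. Restriction $\phi_k\colon S\to T_k$ substitutes $x_i+t$ for $x_i$ when $1\leq i\leq k$. The \emph{order} of an element of $Q[t^{-1}]$ is its lowest degree in $x_1,\dots,x_n$. Write $\partial_i=\partial/\partial x_i$, and put
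\[\langle f,g\rangle=\sum_{i=0}^nx_i\,\partial_if\,\partial_ig.\]
This pairing preserves $S$ and each $T_k$, and lowers order by at most one.

Let $\cS$ and $\cT_k$ be the cochain algebras of $B_{hG}$ and $BG\times F_k$. The restriction $(r_k)_k\colon\cS\to\prod_k\cT_k$ is surjective. Mapping cochains strictly to a polynomial ring, as we do next, is a device of Gugenheim and May \cite{GM}.

\begin{lem}\label{lem:eps}
There are maps of differential graded algebras $\varepsilon_k\colon\cT_k\to Q$, where $Q$ has zero differential, that induce the inclusions $T_k\subset Q$. For cocycles $z,z'$ they satisfy $\varepsilon_k(z\cup_1z')=\langle\varepsilon_kz,\varepsilon_kz'\rangle$.
\end{lem}

\begin{proof}
The normalized cochain algebra of the nerve $BC_2$ is $\F_2[x]$ with zero differential. The shuffle map is a map of differential coalgebras \cite[\S17]{EM}. Its dual is therefore an algebra map $\varepsilon$ from the cochains of $(BC_2)^{n+1}$ to $Q$, inducing the K\"unneth isomorphism. Let $\varepsilon_k$ be restriction to $BG\times BO(1)^n$ followed by $\varepsilon$.

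It remains to compute $\varepsilon(z\cup_1z')$ on $(BC_2)^{n+1}$. Since $\varepsilon$ kills coboundaries and commutators, this depends only on the classes of $z$ and $z'$. It is symmetric, because $z\cup_1z'+z'\cup_1z=d(z\cup_2z')$. By the Hirsch formula it is a derivation in one variable, and hence in both. On $1$-cocycles $\cup_1$ is the pointwise product. So its value on $(x_i,x_j)$ is $x_i$ if $i=j$, and $0$ otherwise.
\end{proof}

Represent each $y_i$ by a cocycle $\tilde y_i\in\cT_k$ pulled back from $BG$ or from $F_k$. Its filtration is at least the order of $y_i$. Let $s_k\colon T_k\to\cT_k$ be the linear map sending a monomial to the product of the $\tilde y_i$ in increasing order of $i$. It takes elements of order at least $r$ to cocycles of filtration at least $r$.

\begin{lem}\label{lem:sort}
Let $W$ be a sum of words in the $\tilde y_i$, each of order at least $r$, and let $f\in T_k$ be its class. Then $W+s_k(f)=dh$ for some $h$ of filtration at least $r-1$ with $\varepsilon_kh=0$.
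\end{lem}

\begin{proof}
For $i>j$, put $\lambda_{ij}=\tilde y_i\cup_1\tilde y_j+s_k\langle y_i,y_j\rangle$. Then $d\lambda_{ij}=\tilde y_i\tilde y_j+\tilde y_j\tilde y_i$, and $\varepsilon_k\lambda_{ij}=0$ by Lemma \ref{lem:eps}.

The filtration of $\lambda_{ij}$ is at least the order of $y_iy_j$ minus one. Indeed, for $j>0$ the cup-one term is pulled back from a cochain of that degree on $F_k$. For $j=0$ it vanishes on every subcomplex on which $\tilde y_i$ does.

Now sort each word by adjacent transpositions. Each transposition changes the word by some $d(W'\lambda_{ij}W'')$. Let $h$ be the sum of the cochains $W'\lambda_{ij}W''$.
\end{proof}

\subsection{The product}
For a biderivation $\mu$ on $S$, with values in an $S$-module, put
\[\mu^>(f,g)=\sum_{i>j\geq0}\frac{\partial f}{\partial z_i}\frac{\partial g}{\partial z_j}\,\mu(z_i,z_j).\]
For a biderivation on $T_k$, define $\mu^>$ in the same way using the $y_i$. If $\mu$ is alternating, then $\mu^>(f,g)+\mu^>(g,f)=\mu(f,g)$. Note that $\beta=\{-,-\}^>$, where the bracket involves only $x_1,\dots,x_n$.

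Regard $T_k$ as an $S$-module through $\phi_k$, and define
\[\pi_k(f,g)=\langle\phi_kf,\phi_kg\rangle+\phi_k\langle f,g\rangle\in T_k.\]
When we apply $\iota$ to a tuple in $\prod_kT_k[t^{-1}]$, we first set $t=1$ and truncate.

\begin{prop}\label{prop:lifts}
There are additive sections $\ell_0\colon R^\alpha\to H^\alpha(B)$ of $b$ with
\[\ell_0(f)\ell_0(g)=\ell_0(fg)+\iota\bigl((\pi_k^>(f,g))_k\bigr).\]
\end{prop}

\begin{proof}
Choose cocycles $\tilde z_i\in\cS$ representing the $z_i$. After adding coboundaries, we may assume that $r_k\tilde z_i=s_k(\phi_kz_i)$ for all $k$. Define $s\colon S\to\cS$ by ordered monomials in the $\tilde z_i$.

Each $r_ks(f)$ is a sum of words in the $\tilde y_i$. So Lemma \ref{lem:sort} and the surjectivity of $(r_k)_k$ give a linear map $h\colon S\to\cS$ of degree $-1$ with
\[r_k\,dh(f)=r_ks(f)+s_k(\phi_kf),\qquad\varepsilon_kr_kh(f)=0\qquad\text{for all }k.\]
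Put $\tilde f=s(f)+dh(f)$, so that $r_k\tilde f=s_k(\phi_kf)$. If $f\in R^\alpha$, then $\tilde f$ has filtration at least $m$, and we define $\ell_0(f)=[\tilde f]_\alpha$.

Next, sort the words of $s(f)s(g)$ using the cochains $\tilde z_i\cup_1\tilde z_j+s\langle z_i,z_j\rangle$. This gives $s(f)s(g)+s(fg)=d\psi$ for a cochain $\psi$. By Lemma \ref{lem:eps}, $\varepsilon_kr_k$ sends the cochain used for $(i,j)$ to $\pi_k(z_i,z_j)$. For monomials $f=\prod z_i^{e_i}$ and $g=\prod z_j^{e'_j}$, and for $i>j$, we move $z_i$ past $z_j$ exactly $e_ie'_j$ times. Therefore $\varepsilon_kr_k\psi=\pi_k^>(f,g)$. Set
\[\chi=\psi+h(fg)+h(f)s(g)+\tilde f\,h(g).\]
Then $d\chi=\tilde f\tilde g+\widetilde{fg}$, and $\varepsilon_kr_k\chi=\pi_k^>(f,g)$.

Now let $f\in R^\alpha$ and $g\in R^{\alpha'}$. By Lemma \ref{lem:sort},
\[d\,r_k\chi=s_k(\phi_kf)\,s_k(\phi_kg)+s_k(\phi_k(fg))=dh'_k,\]
where $h'_k$ has filtration at least $m_k+m'_k-1$ and $\varepsilon_kh'_k=0$. Thus $r_k\chi+h'_k$ is a cocycle. Applying $\varepsilon_k$ shows that its class is $\pi_k^>(f,g)$. The two parts of Lemma \ref{lem:cochains} give the formula.
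\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We adjust $\ell_0$ so that the separate terms $\pi_k^>$ are replaced by $\beta$. Write $f'=\phi_kf$ and $g'=\phi_kg$. The chain rule gives $\phi_k(\partial_0f)=(\partial_0+\dots+\partial_k)f'$, and $\phi_k(\partial_if)=\partial_if'$ for $i\geq1$. Hence
\[\pi_k(f,g)=t\sum_{0\leq i\neq j\leq k}\partial_if'\,\partial_jg'.\]
It follows that $\pi_k(f,g)+t^{-1}\phi_k\{f,g\}=\mu_k(f',g')$, where
\[\mu_k(f',g')=t\sum_{i=1}^k(\partial_0f'\,\partial_ig'+\partial_if'\,\partial_0g')+\sum_{1\leq i\neq j\leq n}c_{ij}\,\partial_if'\,\partial_jg'.\]
Here $c_{ij}=t^{-1}\phi_k(x_ix_j)+t$ if $i,j\leq k$, and $c_{ij}=t^{-1}\phi_k(x_ix_j)$ otherwise.

The biderivation $\mu_k$ is alternating. It maps $T_k\times T_k$ to $T_k[t^{-1}]$, since it is $\Sigma_k\times\Sigma_{n-k}$-invariant and vanishes there when $\kappa>1$. Every $c_{ij}$ has order at least one. So $\mu_k$ lowers order by at most one, and the same is true of $\mu_k^>$.

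Consider the biderivation $S\times S\to T_k[t^{-1}]$ given by
\[\sigma_k(f,g)=\pi_k^>(f,g)+t^{-1}\phi_k\beta(f,g)+\mu_k^>(f',g').\]
It is symmetric, because $\sigma_k(f,g)+\sigma_k(g,f)=\pi_k(f,g)+t^{-1}\phi_k\{f,g\}+\mu_k(f',g')=0$. Let $\partial_{z_i}^{(2)}$ be the second Hasse derivative, and put
\[D_kf=\sum_{i>j}(\partial_{z_i}\partial_{z_j}f)\,\sigma_k(z_i,z_j)+\sum_i(\partial_{z_i}^{(2)}f)\,\sigma_k(z_i,z_i).\]
The Leibniz rule gives $D_k(fg)+fD_kg+gD_kf=\sigma_k(f,g)$.

Define $\ell(f)=\ell_0(f)+\iota((D_kf)_k)$. By Propositions \ref{prop:les} and \ref{prop:lifts},
\[\ell(f)\ell(g)+\ell(fg)=\iota\Bigl(\bigl(t^{-1}\phi_k\beta(f,g)+\mu_k^>(f',g')\bigr)_k\Bigr).\]
The term $\mu_k^>(f',g')$ has order at least $m_k+m'_k-1$, so it is removed by the truncation. Setting $t=1$ gives \eqref{eq:goal}.
\end{proof}

\begin{example}
The polynomial $z_j$ vanishes to order at least $\kappa(j-k)$ at $v_k$, and $\gamma$ has type $(\kappa n;(\kappa(n-k))_k)$. So for every $j$ there is a class $(z_j,0)\in H^{\gamma-\kappa(n-j)}(B)$. For $O(n)$ and $U(n)$, its underlying class is the $j$th Stiefel--Whitney class and the $j$th mod $2$ Chern class respectively.
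\end{example}

\section{Bases and presentations}\label{sec:bases}

In this section $K=O(n)$.

\subsection{Thom spectra}
The next result is due to Dugger \cite{Du} for $s=0$, and is in \cite{BLMPT} for $n=1$.

\begin{thm}\label{thm:thom}
For every $s\in\Z$, the $\M_2$-module $\widetilde H^{*,*}(\Th(s\gamma))$ is free. It has one generator for each sequence of integers $s\leq i_1\leq\dots\leq i_n$, in bidegree
\[\Bigl(\sum_{l=1}^ni_l,\ \sum_{l=1}^n\max\{0,s,\lceil i_l/2\rceil\}\Bigr).\]
\end{thm}

\begin{proof}
By the Thom isomorphism \cite[\S4.3]{BLMPT}, this module is $H^{\star-s\gamma}(B)$. We apply Theorem \ref{thm:free} to $\alpha=sn-s\gamma$. It asks for a basis of $\Lambda$ adapted to the degree and to the function
\[\nu(f)=\min_{v\in\{0,1\}^n}\bigl(\ord_vf+s\cdot\#\{l:v_l=0\}\bigr).\]
An element of degree $p$ with $\nu=r$ gives a generator in bidegree $(p+sn,\,p+sn-r)$.

For $n=1$, the condition $\nu\geq r$ defines the ideal of $\F_2[x]$ generated by a polynomial of degree $\max\{0,r,r-s,2r-s\}$. So the largest value of $\nu$ in degree $j$ is $\min\{j,j+s,\lfloor(j+s)/2\rfloor\}$. Choose $g_j$ of degree $j$ attaining it. The $g_j$ form an adapted basis. By the Chinese remainder theorem, their initial forms at the two points form a basis of the associated graded space $\F_2[x]\oplus\F_2[x]$.

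For general $n$, the initial forms of the products $g_{j_1}(x_1)\cdots g_{j_n}(x_n)$ therefore form a basis of
\[(\F_2[x]\oplus\F_2[x])^{\otimes n}=\bigoplus_{v\in\{0,1\}^n}\F_2[x_1,\dots,x_n].\]
So these products are an adapted basis of the polynomial ring, on which degree and $\nu$ are the sums of their values on the factors. They are permuted by $\Sigma_n$, so their orbit sums are an adapted basis of $\Lambda$. Put $i_l=j_l+s$.
\end{proof}

\subsection{Ranks one and two}
Let $\widehat R=\bigoplus\Lambda_{\leq p}\cap I^m$, where the sum is over all $(p;m)\in\Z^{n+2}$. Let $\zeta_k\in\widehat R$ be the polynomial $1$ in the degree with $m_k=-1$ and all other coordinates zero. The ring $R$ is obtained from $\widehat R$ by restricting to the lattice of Corollary \ref{cor:grading} and tensoring with the group algebra $\F_2[(\Z/2)^{2n}]$.

\begin{example}\label{ex:one}
Let $n=1$. Let $f=x$ in degree $(1;1,0)$, and $g=x+1$ in degree $(1;0,1)$. The polynomials $x^i(x+1)^j$ with $i+j=p$, $i\geq\max\{m_0,0\}$ and $j\geq\max\{m_1,0\}$ form a basis of $\Lambda_{\leq p}\cap I^m$. Hence $\widehat R=\F_2[\zeta_0,\zeta_1,f,g]$. Since $\beta=0$, the cohomology is
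\[\M_2[\zeta_0,\zeta_1,f,g,e,\nu]/(\zeta_0\zeta_1-u,\ \zeta_0f+\zeta_1g-a,\ e^2-1,\ \nu^2-1).\]
This is the presentation of \cite{BLMPT}, with $u_{10}=\zeta_1$, $u_{11}=e\zeta_0$, $a_{10}=f$ and $a_{11}=eg$.
\end{example}

For $n=2$, consider the following elements of $\widehat R$, listed with their degrees:
\begin{align*}
f_1&=w_1, &&(1;1,0,1), & g_1&=w_1+1, &&(1;0,1,0),\\
f_2&=w_2, &&(2;2,1,0), & g_2&=w_2+w_1+1, &&(2;0,1,2).
\end{align*}
Put $\xi_0=\zeta_0^2$, $\xi_2=\zeta_2^2$ and $\eta=\zeta_0\zeta_2$. The following is a real counterpart of \cite[Theorem A]{CH1}.

\begin{thm}\label{thm:two}
The parametrized cohomology of $B_{C_2}O(2)$ is the tensor product of $\F_2[(\Z/2)^4]$ with
\[\frac{\M_2[\xi_0,\xi_2,\eta,\zeta_1,f_1,g_1,f_2,g_2]}{(\xi_0\xi_2-\eta^2,\ \ \eta\zeta_1-u,\ \ \eta f_1+\zeta_1g_1-a,\ \ \xi_0f_2+\xi_2g_2-ag_1)}.\]
\end{thm}

\begin{proof}
Consider the domain
\[R'=\F_2[\zeta_0,\zeta_1,\zeta_2,f_1,g_1,f_2,g_2]/(\zeta_0^2f_2+\zeta_2^2g_2+\zeta_0\zeta_2f_1g_1+\zeta_1g_1^2).\]
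It maps to $\widehat R$, and $\zeta_0\zeta_2f_1+\zeta_1g_1$ maps to $a$. After inverting the $\zeta_k$, both rings become $\F_2[\zeta_0^{\pm1},\zeta_1^{\pm1},\zeta_2^{\pm1},a,f_1,f_2]$. So $R'\subset\widehat R$. The relation stays irreducible modulo each $\zeta_k$, so $R'/\zeta_k$ is a domain of dimension five.

Send an element of $\widehat R$ of degree $(p;m)$ to the degree $m_k$ part of its Taylor expansion at $v_k$, remembering $(p;m)$. This is a ring map $\widehat R\to\F_2[x_1,x_2][\Z^4]$ that kills $\zeta_k$. Five elements of $R'$ have algebraically independent images. They are $a$, the two other $\zeta$'s, and the pair $(f_1,f_2)$, $(f_2,g_2)$ or $(f_1,g_2)$ for $k=0$, $1$ or $2$ respectively. The map is therefore injective on $R'/\zeta_k$, and so $R'\cap\zeta_k\widehat R=\zeta_kR'$. Clearing denominators one $\zeta_k$ at a time gives $R'=\widehat R$.

Restricting to $m_0\equiv m_2\bmod2$ selects the part of even total degree in $\zeta_0$ and $\zeta_2$. This gives the stated presentation for $R$, with $A$ in place of $\M_2$. In each product that occurs in a relation, one factor is the polynomial $1$, and $\beta(1,-)=\beta(-,1)=0$. The relations therefore hold for the classes $\ell(-)$. We obtain a map of $A$-algebras $R\to H^{RO(\Pi B)}(B)$ that splits $b$. By Theorem \ref{thm:free}, it extends to an isomorphism from $\M_2\otimes_AR$.
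\end{proof}

\section{Failure of finite generation}\label{sec:nfg}

We now find the symmetric divisors of the moduli space $\Mb_{0,n}$ inside $R$. In this section varieties are over $\overline{\F}_2$, and $H^0$ denotes global sections. We use the following theorem of Castravet, Laface, Tevelev and Ugaglia \cite[Theorem 1.2]{CLTU}:
\begin{quote}
\emph{In every characteristic, the pseudo-effective cone of $\Mb_{0,r}$ is not polyhedral for $r\geq10$.}
\end{quote}
We also use a standard consequence of Gordan's lemma. If an algebra graded by a finitely generated abelian group is finitely generated, then so is its restriction to any subgroup of degrees.

\subsection{Symmetric divisors}
Let $n\geq5$. For $P\subset\{1,\dots,n\}$, let $v_P\in\{0,1\}^n$ be its indicator vector. If $2\leq|P|\leq n-2$, let $\Delta_P=\Delta_{P^c}$ be the corresponding boundary divisor of $\Mb_{0,n}$. For $2\leq k\leq n/2$, let $\Delta_k$ be the reduced sum of the $\Delta_P$ with $|P|=k$.

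We regard rational functions on $\Mb_{0,n}$ as $PGL_2$-invariant rational functions of $x_1,\dots,x_n$. For such a function $\varphi\neq0$,
\begin{equation}\label{eq:ord}
\ord_{v_P}\varphi=\begin{cases}2\ord_{\Delta_P}\varphi&\text{if }2\leq|P|\leq n-2,\\0&\text{otherwise.}\end{cases}
\end{equation}
To see this, follow a generic line through $v_P$. In the first case it tends to the generic point of $\Delta_P$. A local equation of $\Delta_P$ is the cross-ratio
\[\frac{(x_i-x_j)(x_{i'}-x_{j'})}{(x_i-x_{i'})(x_j-x_{j'})},\qquad i,j\in P,\quad i',j'\notin P,\]
and this vanishes to order two on the line. In the second case the line tends to the generic point of $M_{0,n}$. The same cross-ratio shows that $\ord_{\Delta_{\{i,j\}}}$ is the order along the hyperplane $x_i=x_j$.

Let $V=\prod_{i<j}(x_i-x_j)$. Given even integers $d_k$ for $2\leq k\leq n/2$, set $d_0=d_1=0$ and $d_{n-k}=d_k$. Define
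\begin{equation}\label{eq:type}
p=d_2\binom n2,\qquad m_k=d_2\left(\binom k2+\binom{n-k}2\right)-2d_k.
\end{equation}

\begin{lem}\label{lem:cox}
For $K=O(n)$, multiplication by $V^{d_2}$ is an isomorphism
\[H^0\Bigl(\Mb_{0,n},\sum_kd_k\Delta_k\Bigr)^{\Sigma_n}\xrightarrow{\cong}(\Lambda_{\leq p}\cap I^m)\otimes\overline{\F}_2.\]
\end{lem}

\begin{proof}
An element $\varphi$ of the source has poles only along the hyperplanes $x_i=x_j$, of order at most $d_2$. So $\varphi V^{d_2}$ is a symmetric polynomial, homogeneous of degree $p$. Since $\ord_{v_k}V=\binom k2+\binom{n-k}2$, it lies in $I^m$ by \eqref{eq:ord}.

Conversely, let $f\neq0$ be in the target. As $m_0=m_n=p$, both $f(x)$ and $f(x+v_n)$ are homogeneous of degree $p$. They are therefore equal, and by homogeneity $f$ is invariant under all simultaneous translations of the $x_i$. The condition at $v_1$ says that $f$ has degree at most $p-m_1=d_2(n-1)=2p/n$ in each variable.

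Thus $f$ is a section of $\mathcal O(2p/n,\dots,2p/n)$ on $(\mathbb P^1)^n$ that has weight zero and is translation invariant. It is fixed by a Borel subgroup of $SL_2$, and hence by $SL_2$. The same holds for $V^{d_2}$, so $f/V^{d_2}$ is a regular function on $M_{0,n}$. By \eqref{eq:ord}, its pole along $\Delta_k$ has order at most $d_k$.
\end{proof}

\subsection{Breaking the symmetry}
We pass from symmetric divisors on $\Mb_{0,n}$ to arbitrary divisors on $\Mb_{0,10}$ by attaching tails of different sizes. Fedorchuk \cite{Fe} used such attaching maps to compare the symmetric and non-symmetric F-conjectures. Here we combine them with a localization, in order to control sections.

\begin{prop}\label{prop:sym}
Let $n\geq1027$, let $N>0$ be even, and put
\[\cC=\bigoplus_{d_k\in N\Z}H^0\Bigl(\Mb_{0,n},\sum_kd_k\Delta_k\Bigr).\]
Then $\cC^{\Sigma_n}$ is not finitely generated.
\end{prop}

\begin{proof}
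Suppose that it is. The domain $\cC$ is integral over $\cC^{\Sigma_n}$, and the extension of fraction fields is finite. By finiteness of normalization, $\cC$ is finitely generated as well.

Partition $\{1,\dots,n\}$ into ten clusters $C_1,\dots,C_{10}$, of sizes
\[2,\ 3,\ 4,\ 8,\ 16,\ 32,\ 64,\ 128,\ 256,\ n-513.\]
The first nine sizes have distinct subset sums, and their total is $513<n-513$. So the unions $C_I=\bigcup_{i\in I}C_i$ have pairwise distinct cardinalities.

Let $\Gamma$ be the disjoint union of one cycle through each cluster, with a double edge for the cluster of size two. Let $\cut(P)$ be the number of edges of $\Gamma$ with exactly one end in $P$. It vanishes exactly when $P$ is a union of clusters. Since $\Gamma$ is $2$-regular, the function
\[\varphi=V^2\prod_{ij\in\Gamma}(x_i-x_j)^{-(n-1)}\]
is $PGL_2$-invariant. If $|P|=k$, then \eqref{eq:ord} gives
\[2\ord_{\Delta_P}\varphi=2\binom k2+2\binom{n-k}2-(n-1)(n-\cut(P))=-2k(n-k)+(n-1)\cut(P).\]
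Hence $\varphi^N$ is an element of $\cC$ with $d_k=Nk(n-k)$. As a section, it vanishes precisely on those $\Delta_P$ for which $P$ is not a union of clusters. Let $U$ be the complement of these divisors. Then
\[\cC[\varphi^{-N}]=\bigoplus_{d_k\in N\Z}H^0\Bigl(U,\sum_kd_k\Delta_k\Bigr)\]
is finitely generated.

Let $\pi\colon U\to\Mb_{0,10}$ forget all but one point of each cluster. It has a section $\jmath$, which attaches at the $i$th marked point a fixed smooth rational curve marked by $C_i$. The image of $\jmath$ lies in $U$, because no node of the resulting curve separates a cluster.

Let $\Delta_I$ be a boundary divisor of $\Mb_{0,10}$. Its pullback is the sum of the $\Delta_P$ for which $P$ meets the ten chosen points in $I$. Only $P=C_I$ survives on $U$. As the cardinalities of the $C_I$ are distinct,
\[\pi^*\Delta_I=\Delta_{C_I}|_U=\Delta_k|_U,\qquad k=\min\{|C_I|,\,n-|C_I|\},\]
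and different boundary divisors give different $k$.

Let $E$ range over the combinations of the $\Delta_I$ with coefficients in $N\Z$. Then $\bigoplus_EH^0(U,\pi^*E)$ is the restriction of $\cC[\varphi^{-N}]$ to a subgroup of degrees, so it is finitely generated. Pullback along $\jmath$ maps it onto $\bigoplus_EH^0(\Mb_{0,10},E)$, which is therefore finitely generated too. The boundary divisors generate the Picard group, so the effective cone of $\Mb_{0,10}$ is spanned by finitely many classes. This contradicts \cite[Theorem 1.2]{CLTU}.
\end{proof}

\begin{thm}\label{thm:nfg}
Let $n\geq1027$, and let $K$ be $O(n)$, $U(n)$ or $Sp(n)$. Let $L\subset RO(\Pi B)$ be a subgroup of finite index containing $RO(G)$. Then $H^L(B)$ is not a finitely generated $\M_2$-algebra. This applies to $L=RO(\Pi B)$ and to $L=KO(\Pi B)$.
\end{thm}

\begin{proof}
Suppose that it is finitely generated. By Theorem \ref{thm:free}, $\bigoplus_{\alpha\in L}R^\alpha$ is then a finitely generated $\F_2$-algebra. Choose an even $N$ such that, for all $d_k\in N\Z$, the group $L$ contains $(\kappa p;\kappa m)$ with zero torsion coordinates, where $(p;m)$ is given by \eqref{eq:type}. The restriction of $R$ to these degrees is finitely generated. The map $f\mapsto f^\kappa$ identifies it with the sum of the groups $\Lambda_{\leq p}\cap I^m$ for $O(n)$. By Lemma \ref{lem:cox}, extending scalars to $\overline{\F}_2$ gives $\cC^{\Sigma_n}$. This contradicts Proposition \ref{prop:sym}.

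It remains to see that $KO(\Pi B)$ has finite index. The real tensor power $\gamma^{\otimes j}$ has $2m_k-p=(\kappa(n-2k))^j$. The constant bundle $\R^{2,1}$ has $2m_k-p=0$ and $p=2$. By the Vandermonde determinant, these bundles span a subgroup of rank $n+2$.
\end{proof}

\begin{rem}
The proof of Proposition \ref{prop:sym} works in any characteristic. It shows that the quotient $\Mb_{0,n}/\Sigma_n$, considered by Hu and Keel in \cite[\S3]{HK}, is not a Mori dream space for $n\geq1027$. If $\Mb_{0,r}$ has a non-polyhedral effective cone in characteristic two, the same proof gives Theorem \ref{thm:nfg} for $n\geq2^r+3$. Braun \cite{Br} has announced the case $r=7$ over $\mathbb C$, but that result does not apply in characteristic two.
\end{rem}

\end{document}
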